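# Category forcing axioms at every regular cardinal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asperó and Viale found ℵ₁ many ω₁-suitable classes of forcings with pairwise incompatible category forcing axioms. We show, without large cardinals, that for every regular uncountable λ there are 2^λ many λ-suitable classes with pairwise incompatible axioms. This number is optimal, and the result answers their question whether suitable classes exist above ω₁. We also prove that the six families of proper classes whose suitability they left open are suitable. Finally, we show that for stationary-preserving classes, category forcing axioms at two different cardinals always contradict each other.

## 1. Introduction

The category forcing axiom CFA(Γ) of a λ-suitable class Γ is designed to make the theory of the Chang model L(Ord^λ) invariant under forcings in Γ that preserve the axiom. The first example was Viale's MM⁺⁺⁺ [V].

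The best previous result is due to Asperó and Viale [AV1]. They found ℵ₁ many ω₁-suitable classes whose axioms are pairwise incompatible, assuming a proper class of supercompact cardinals and a 2-superhuge cardinal. In [AV2] they proved an analogue for bounded category forcing axioms under milder hypotheses, again with ℵ₁ many classes, all at ω₁. Above ω₁, Audrito and Viale [AuV] obtained generic absoluteness for H(λ⁺) from iterated resurrection axioms for <λ-closed forcing. That class is not suitable, and to my knowledge no λ-suitable class with λ ≥ ω₂ was known.

Section 3.2 of [AV1] asks the following.

1. Is there, under some large cardinal assumption, a λ-suitable class with λ ≥ ω₂?
2. Are the classes of ρ-proper (1 < ρ < ω₁) or <ω₁-proper forcings that preserve Suslin trees, or are ω^ω-bounding, or both, ω₁-suitable?
3. Can a category forcing axiom at some λ ≥ ω₂ be compatible with one at ω₁?

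We answer the first two questions positively, and the third negatively for stationary-preserving classes.

Our incompatibility results at a fixed λ use only the following resurrection axiom (compare [HJ, AuV]), which is a weak consequence of CFA(Γ). The order ≤_Γ is recalled in Section 2.

> **RA(Γ).** For every B ∈ Γ there is C ≤_Γ B in Γ forcing H(λ⁺)^V ≺ H(λ⁺)^{V[Ġ]}.

Throughout, λ is a regular uncountable cardinal and E = {α < λ : cf α = ω}.

**Theorem A.** There are classes Γ_S (S ⊆ E) and Δ_A (A ⊆ ω), uniformly definable from λ and their indices, that are λ-suitable with no large cardinal or cardinal arithmetic assumption. Their members are proper, and preserve cofinalities ≤ λ and stationary subsets of λ. Moreover:

1. If S △ S′ is stationary, then RA(Γ_S) and RA(Γ_{S′}) cannot both hold.
2. There are parameter-free sentences φ_n such that RA(Δ_A) implies A = {n : H(λ⁺) ⊨ ¬φ_n}.

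Splitting E into λ stationary sets and taking unions, (1) gives **2^λ pairwise incompatible category forcing axioms at λ**. This is optimal, since a λ-suitable class is by definition given by a formula and a parameter in H(λ⁺). Part (2) gives 2^{ℵ₀} axioms that pairwise disagree on a parameter-free sentence about H(λ⁺), which is also optimal.

**Theorem B.** Let Π be the class of ρ-proper forcings, for a countable indecomposable ρ, or the class of <ω₁-proper forcings. The subclasses of Π consisting of the forcings that preserve Suslin trees, that are ω^ω-bounding, or that have both properties, are ω₁-suitable. No large cardinals are needed.

Call a λ-suitable class *stationary-preserving* if its background theory proves that its members preserve stationary subsets of λ. All the ω₁-suitable classes of [AV1], and all the classes constructed here, have this property.

**Theorem C.** Let μ < λ be regular uncountable cardinals. Let Γ′ be μ-suitable and Γ be λ-suitable, both stationary-preserving. Then CFA(Γ′) and CFA(Γ) cannot both hold.

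In contrast, the resurrection axioms for closed forcing at different cardinals are compatible [AuV].

The proofs do not use the consistency and absoluteness theorems for CFA that [AV1] states without proof. Consistency is discussed in Section 7.

## 2. Definitions

We follow [AV1] and work in Morse–Kelley set theory MK, with global choice. Posets are preorders with a top element. For membership in a class Γ we identify a poset P with its completion RO(P). *Closed* means <λ-closed. A *cone* is the set of extensions of a condition. Standard forcing facts used without proof can be found in [J, C].

A complete homomorphism i: B → C is *Γ-correct* if, for every generic H ⊆ C and G = i⁻¹[H], the quotient C/i[G] belongs to Γ as computed in V[G]. We write C ≤_Γ B if such an i exists.

Let T extend MK by finitely many first-order axioms, including "λ is regular and uncountable". A class Γ, defined from λ and a parameter in H(λ⁺), is *λ-suitable* for T if T proves the following.

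- **(S1)** Membership in Γ has a Σ₂ definition that is evaluated correctly in V_δ for every inaccessible δ > λ.
- **(S2)** Members of Γ preserve T.
- **(S3)** Γ is closed under isomorphism, complete subalgebras, two-step iterations and lottery sums (products of algebras).
- **(S4)** Γ contains all closed posets.
- **(S5)** Player II has a winning strategy in the iteration game of each length.
- **(S6)** For each B ∈ Γ there are C ∈ Γ and a Γ-correct k: B → C that *freezes* B. This means that i₀∘k = i₁∘k for all Γ-correct i₀, i₁: C → D.

In the iteration game, the players build a chain of algebras with Γ-correct injective embeddings. Player II moves first and at all even stages, including limits, and she wins if she can always move. At a limit γ she must play the direct limit if cf γ = λ, or if γ is regular and all earlier algebras have size less than γ.

In Theorems A and B, the theory T only describes the parameters: for example, "λ is regular and uncountable and S ⊆ E".

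We use a strong form of (S5). Call Γ *iterable* if there is a rule for limit stages with the following property. Suppose B₀ = {0,1} ⊆ B₁ ⊆ ⋯ is a chain of complete subalgebras, each B_{β+1}/Ġ_β is forced to be in Γ, and the limit terms follow the rule. Then:

- **(I1)** B_γ/Ġ_α is forced to be in Γ for all α < γ.
- **(I2)** If cf γ ≥ λ, then ⋃_{α<γ} B_α is dense in B_γ.

An iterable class is closed under two-step iterations. If it satisfies (S4), it also satisfies (S5). Player II starts with a closed forcing whose completion has size at least λ, moves trivially at later successor stages, and follows the rule at limits.

The axiom CFA(Γ) says that certain presaturated λ⁺-towers are dense in (Γ, ≤_Γ). We use only the following consequence, given by the generic ultrapower of such a tower (see [AV1, Section 1]).

> **(E_λ)** For every B ∈ Γ there is C ≤_Γ B in Γ such that in every C-generic extension there is an elementary j: V → M with critical point (λ⁺)^V, where M is transitive and closed under λ-sequences.

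Such a j fixes H(λ⁺)^V pointwise, and M has the same H(λ⁺) as the extension. Hence CFA(Γ) implies RA(Γ).

## 3. Adding a real is enough for freezing

We show that a Lévy collapse leaves a record of which reals existed when it was performed. The idea comes from the co-stationarity of the ground model, due to Abraham–Shelah [AS] and Gitik [G] (see also [DF]). The game in the proof is in the style of Veličković [Ve].

Conditions in Coll(λ,κ) are functions from ordinals below λ into κ. Say that x ⊆ κ *codes* r ⊆ ω if there is an increasing sequence (δ_n)_{n<ω} **in V** such that

r = {n : x ∩ [δ_n, δ_{n+1}) ≠ ∅}.

Any model of ZFC that includes V and contains x then contains r.

**Lemma 3.1.** Let κ > λ be regular. Let M be an extension of V by a forcing of size less than κ that keeps λ regular, and let r ∈ M be an infinite subset of ω. If g: λ → κ is Coll(λ,κ)^M-generic over M, then {α < λ : g[α] codes r} is stationary in M[g].

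*Proof.* Work in M, and let p₀ force that Ċ is club in λ. Consider the following game of length ω. In round n, Builder plays α_n < κ, Opponent plays β_n ∈ [α_n, κ), and Builder plays a condition p_{n+1} ⊋ p_n such that:

- p_{n+1} forces Ċ ∩ [dom p_n, dom p_{n+1}) ≠ ∅;
- ran p_{n+1} contains an ordinal ≥ β_n;
- ran p_{n+1} is disjoint from [α_i, β_i) for all i ≤ n.

Builder wins if she can always move. The game is closed, hence determined.

Let σ be a strategy for Opponent, viewed as a total function of Builder's earlier moves. Take N ≺ H(θ), for large θ, containing σ and all the data, with |N| < λ and N ∩ λ ∈ λ. Every condition in N then has its range included in N.

Builder defeats σ by playing conditions in N and choosing auxiliary ordinals ε₀ < ε₁ < ⋯ in N ∩ κ. In round n, by elementarity, she can choose ε_n of cofinality λ and closed under the function

(ξ₀, …, ξ_n) ↦ σ(ξ₀, p₁, ξ₁, …, p_n, ξ_n).

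She plays α_n = sup(N ∩ ε_n) < ε_n. The reply satisfies β_n < ε_n, so N misses [α_n, β_n). She now takes p_{n+1} ∈ N satisfying the first requirement and having ε_n in its range. All three requirements hold.

So Builder has a winning strategy τ. There are club many δ < κ such that, as long as Opponent plays below δ, the ordinals and the ranges of the conditions given by τ stay below δ. Since M is a κ-cc extension of V, this club includes a club from V. Let (δ_n)_{n<ω} ∈ V list the first ω elements of the latter.

Write r = {n₀ < n₁ < ⋯}, and let Opponent play β_i = δ_{n_i} against τ. This is legal, since α₀ < δ₀ and α_{i+1} < δ_{n_i+1}. Let p = ⋃ p_i.

The range of p_{i+1} meets [δ_{n_i}, δ_{n_i+1}). For n ∉ r, the interval [δ_n, δ_{n+1}) is included in some [α_i, β_i), so ran p misses it. Thus ran p codes r. Finally, p forces that Ċ is unbounded in dom p, and so that dom p ∈ Ċ. ∎

**Theorem 3.2.** Suppose T proves that Γ is iterable, satisfies (S2) and (S4), consists of forcings that preserve stationary subsets of λ, and has a member forcing that there is a new real. Then T proves (S6).

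*Proof.* For a complete algebra A, put κ(A) = (|A| + λ)⁺. Let c(A) be the iteration of A followed by Coll(λ, κ(A)).

Given B ∈ Γ, enumerate it as {b_ξ : ξ < θ}. Build a chain starting with D₀ = B, using the limit rule at limits and the following steps in between:

D_ξ ⊆ c(D_ξ) ⊆ F_ξ ⊆ c(F_ξ) = D_{ξ+1}.

The quotient of F_ξ over c(D_ξ) is a member of Γ adding a real if b_ξ is in the generic filter, and is trivial otherwise. Let C = D_θ. By (I1), C ∈ Γ, and the inclusion in C of any algebra of the chain is Γ-correct. Collapses add no reals, so for generic H ⊆ C,

(∗) b_ξ ∈ H if and only if V[H ∩ D_ξ] and V[H ∩ F_ξ] have different reals.

Let i₀, i₁: C → D be Γ-correct, let K ⊆ D be generic, and put H_l = i_l⁻¹[K] for l = 0, 1. Let A be one of the algebras D_ξ or F_ξ, and put M_l = V[H_l ∩ A]. We claim that M₀ and M₁ have the same reals.

Let g_l: λ → κ(A) be the surjection added by H_l ∩ c(A). Let r ∈ M₀ be an infinite subset of ω. By Lemma 3.1, the set Z = {α : g₀[α] codes r} is stationary in M₀[g₀]. Both extensions M₀[g₀] ⊆ V[H₀] ⊆ V[K] are by members of Γ, so Z is stationary in V[K].

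In V[K] the set {α : g₀[α] = g₁[α]} is club. For α in its intersection with Z, the set g₁[α] ∈ M₁ codes r. So r ∈ M₁, and the claim follows by symmetry.

By (∗), H₀ ∩ B = H₁ ∩ B. As K was arbitrary, i₀ and i₁ agree on B. So the inclusion of B in C freezes B. ∎

**Proof of Theorem B.** Here λ = ω₁. Clauses (S1)–(S4) follow from [AV1, Section 3.1]. Countable support iterations preserve ρ-properness [Sh]. Countable support iterations of proper forcings also preserve being ω^ω-bounding [Sh] and preserving Suslin trees [Miy]. These results are collected in [AV1, Section 3.3.2].

A tail of such an iteration is equivalent to a countable support iteration in the intermediate model, and direct limits are taken at stages of uncountable cofinality. So each of the classes is iterable.

Their members are proper, so they preserve stationary subsets of ω₁. Each class contains random forcing, which is ccc (hence <ω₁-proper), ω^ω-bounding, and Knaster (hence preserves Suslin trees). Theorem 3.2 gives (S6). ∎

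## 4. Suitable classes at every λ

### 4.1. The classes

A *stock* is a class 𝒦 of posets with a Σ₁ definition from λ and a parameter a ∈ H(λ⁺), which provably consists of ccc posets, contains all countable posets, and is closed under cones. The σ-centered posets are an example.

Let 𝒦* be the class of posets that are forcing equivalent to a finite support iteration whose iterands are forced to be in 𝒦. Its members are ccc. We need two further properties.

- **𝒦\* is closed under cones and finite support iterations.** For cones, restrict the iterands. For iterations, pad the inner iterations with trivial steps so that their lengths are decided, and concatenate.
- **Membership in 𝒦\* is upward absolute** between transitive models. A finite support iteration in the smaller model is dense in the iteration of the same names in the larger one. Filters generic over the larger model are generic over the smaller one, and membership in 𝒦 is Σ₁.

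Call a forcing *basic* if it has the form P ∗ Q̇, where P is closed and Q̇ is forced to be in 𝒦*.

**Definition.** Γ(λ,𝒦) is the class of complete Boolean algebras that embed completely into the completion of a basic forcing.

**Theorem 4.1.** For every stock 𝒦, the class Γ(λ,𝒦) is λ-suitable.

Write Γ for Γ(λ,𝒦) in this section. Basic forcings are proper, and preserve cofinalities ≤ λ and stationary subsets of λ. They also have the *covering property*: every set of ordinals of size less than λ in the extension is included in a ground model set of size less than λ. These properties pass to complete subalgebras. In particular (S2) holds. Clause (S4) and closure under complete subalgebras are immediate.

Cones and lottery sums of basic forcings are equivalent to basic forcings. So Γ is closed under cones and lottery sums.

**Lemma 4.2.** B ∈ Γ if and only if, for every nonzero b ∈ B, some condition in some basic forcing forces that there is a V-generic filter on B containing b.

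*Proof.* The forward direction is clear. Conversely, take the lottery sum of the cones below these conditions. It has a name Ġ for a V-generic filter on B such that ⟦b ∈ Ġ⟧ ≠ 0 for all b ≠ 0. Then b ↦ ⟦b ∈ Ġ⟧ is a complete embedding. ∎

**Lemma 4.3.** Γ satisfies (S1).

*Proof.* Fix a sufficiently large finite fragment of ZFC. We claim that B ∈ Γ if and only if there is a transitive model M of this fragment such that:

- B, λ, a ∈ M and 𝒫(B) ⊆ M;
- M is closed under <λ-sequences;
- M ⊨ B ∈ Γ.

Given M, let P ∗ Q̇ be a witness in M. Then P is really closed, and by upward absoluteness it forces Q̇ ∈ 𝒦* over V. Every M-generic filter on B is V-generic. So B ∈ Γ by Lemma 4.2.

Conversely, if B ∈ Γ, then reflection and the Löwenheim–Skolem theorem give such an M of size at most 2^{|trcl(B)|+λ}. It belongs to V_δ whenever δ > λ is inaccessible and B ∈ V_δ. The requirements on M are Π₁, and V_δ evaluates them correctly. ∎

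### 4.2. The iteration theorem

If B embeds into a basic forcing R, the quotient of R by B need not be in Γ. So we cannot simply replace the iterands by basic forcings. We instead build a basic forcing alongside the chain, and show that its surplus generic information has no effect on the later part of the chain. The construction uses Laver's term forcing, as in the usual analysis of Mitchell's forcing (see [C]).

**Theorem 4.4.** Γ is iterable.

*Proof.* **The construction.** Once B_{β+1} is given, fix B_β-names for a basic forcing P_β ∗ Q̇_β and for a complete embedding e_β of B_{β+1}/Ġ_β into its completion. By adding copies of the top element, we may assume that Q̇_β is a preorder on an ordinal θ_β fixed in V, with top element 0.

Let A_β be the term poset. It consists of a representative set of B_β-names for elements of P_β, with σ ≤ τ if this is forced by 1. It is closed, by the maximum principle. If G_β × g_β is generic for B_β × A_β, then {σ^{G_β} : σ ∈ g_β} generates a V[G_β]-generic filter on P_β. Let T_{α,γ} be the product of the A_β for α ≤ β < γ, with supports of size less than λ. It too is closed.

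By recursion on γ we define a T_{0,γ}-name for a finite support iteration S_γ, and a complete embedding of B_γ into the completion of

R_γ = T_{0,γ} ∗ Ṡ_γ.

Conditions of S_γ are finite partial functions s on γ with s(β) < θ_β. The embeddings will cohere, and we treat them as inclusions.

*Successor step.* An R_β-generic filter gives a generic G_β ⊆ B_β. A further generic g_β ⊆ A_β gives a V[G_β]-generic h_β ⊆ P_β. The next iterand is Q_β, as evaluated in V[G_β][h_β]. By upward absoluteness it is in 𝒦* in the model over which we force with it.

If k_β is its generic filter, then h_β ∗ k_β is V[G_β]-generic. Pulling back by e_β gives a V-generic filter G_{β+1} ⊇ G_β on B_{β+1}.

Any nonzero b ∈ B_{β+1} can be put into G_{β+1}. First choose the R_β-generic so that b/G_β ≠ 0. Then choose a condition below e_β(b/G_β), and choose g_β and k_β so that h_β ∗ k_β contains it. Hence b ↦ ⟦b ∈ Ġ_{β+1}⟧ is a complete embedding extending the previous one.

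*Limit step.* S_γ is the direct limit of the earlier S_β. **The limit rule** is that B_γ is the complete subalgebra of RO(R_γ) generated by ⋃_{β<γ} B_β.

Each R_γ is basic, so each B_γ is in Γ. Since S_α depends only on the generic for T_{0,α}, we have for α < γ

R_γ ≅ (R_α × T_{α,γ}) ∗ Ṡ_{α,γ},

where S_{α,γ} is the tail of the finite support iteration.

**The tail.** Fix α < γ and write M = V[G_α]. Let U = RO(R_α)/G_α ∈ M. An R_γ-generic filter amounts to a quadruple (G_α, K, g, k), where:

- K ⊆ U is generic over M;
- g ⊆ T_{α,γ} is generic over M[K];
- k ⊆ S_{α,γ} is generic over M[K][g].

In M, let T′ be the set T_{α,γ} with the following order: t ≤′ u if some b ∈ G_α forces, in B_β, that t(β) ≤ u(β), for every β ∈ [α,γ).

*Claim 1.* In M, the poset T′ is closed, and the identity map T_{α,γ} → T′ is a projection.

Suppose b witnesses t ≤′ u. At each coordinate, mix t below b with u below ¬b. This gives t* ≤ u in T_{α,γ} with t* ≤′ t. So the identity is a projection.

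Now let (t_i)_{i<η} ∈ M be ≤′-descending, with η < λ. Since B_α has the covering property, all the supports are included in one set X ∈ V of size less than λ. Take a B_α-name for the sequence, and b ∈ G_α forcing that it is descending with supports in X.

For β ∈ X, the condition b forces in B_β that the evaluations of the β-th coordinates form a descending sequence in P_β. This poset is closed in V[G_β]. So in V we can choose terms t(β), for β ∈ X, that b forces to be lower bounds. The resulting t is a ≤′-lower bound. This proves Claim 1.

Thus g generates an M-generic filter h on T′.

*Claim 2.* The poset S_{α,γ} is computed in M[h] from G_α, h and parameters in V, and M[h] ⊨ S_{α,γ} ∈ 𝒦*. The filter G_γ is computed in M[h][k] from G_α, h, k and parameters in V. Neither computation refers to K.

For β ≥ α we have G_α ⊆ G_β, so h_β is generated by {t(β)^{G_β} : t ∈ h}. Therefore Q_β is obtained from G_β and h by an absolute operation, and G_{β+1} is obtained likewise from G_β, h and k_β.

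At a limit β, the filter G_β is obtained from the earlier filters by an absolute recursion. Indeed, B_β is built in V from the earlier algebras by repeatedly taking complements and joins, and a V-generic filter contains such a join exactly when it contains one of its terms.

Now run the recursion defining S_{α,β}, for α ≤ β ≤ γ, inside M[h]. At stage β, the operations just described give a name in M[h] for Q_β. The same name works over M[K][g], because filters generic over that model are generic over M[h]. The order at the next stage depends only on which conditions force the statements "ξ ≤ ζ in Q̇_β", and this is absolute. Direct limits are absolute too. By induction the two recursions agree.

Finally, Q_β is in 𝒦* in V[G_β][h_β], and hence in the larger model M[h][k↾β]. This is forced over M[h], since a filter generic over M[K][g] can be chosen through any condition. So S_{α,γ} ∈ 𝒦* in M[h]. This proves Claim 2.

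**Proof of (I1).** Fix G_α and b ∈ B_γ with b/G_α ≠ 0. Extend G_α to an R_γ-generic with b ∈ G_γ. By the two claims, M[h][k] is an extension of M by a forcing that is basic in M. It contains G_γ/G_α, an M-generic filter on B_γ/G_α containing b/G_α. Some condition of that basic forcing therefore forces that such a filter exists. Lemma 4.2, applied in M, gives B_γ/G_α ∈ Γ.

**Proof of (I2).** Let cf γ ≥ λ and 0 ≠ b ∈ B_γ. All supports are bounded in γ, so there are α < γ and r ∈ R_α with r ≤ b. Let c be the least element of B_α above r. It suffices to show that c ≤ b.

Otherwise, take a generic (G_α, K, g, k) with c ∈ G_α and b ∉ G_γ. Since c ∈ G_α, the element r/G_α of U is nonzero. Choose K* ⊆ U containing it and generic over M[g][k].

We have U, T_{α,γ} ∈ M and S_{α,γ} ∈ M[g]. By two applications of the product lemma, g is generic over M[K*], and k is generic over M[K*][g]. By Claim 2, replacing K by K* changes neither S_{α,γ} nor G_γ. So (G_α, K*, g, k) is an R_γ-generic containing r but not b. This contradicts r ≤ b. ∎

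**Proof of Theorem 4.1.** Theorem 4.4 gives (S5) and closure under two-step iterations. The rest of (S1)–(S4) was checked in Section 4.1. Cohen forcing is in Γ, so Theorem 3.2 gives (S6). ∎

## 5. Proof of Theorem A

We define the required classes from two families of stocks. Their suitability and preservation properties then follow from Section 4.

We use the standard fact that, given a λ-sequence of conditions in a ccc poset, some condition forces that λ many of its terms are in the generic filter.

### 5.1. A preservation lemma

A *test* is a set 𝒲 of sequences (W_j)_{j<ω}, where each W_j is a family of nonempty finite subsets of λ. A set Y ⊆ λ is *large* if there is (W_j) ∈ 𝒲 such that, for every j and every finite F, the set Y∖F includes a member of W_j. The test is *full* if every Y ∈ [λ]^λ is large.

For a fixed test, largeness is absolute and passes to supersets. Every large set has a countable large subset.

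**Lemma 5.1.** Closed posets and countable posets preserve the fullness of a test 𝒲. If, in every generic extension where λ is regular, all members of a stock 𝒦 preserve the fullness of 𝒲, then so do all members of Γ(λ,𝒦).

*Proof.* Suppose 𝒲 is full and p forces Ẋ ∈ [λ]^λ.

If the poset is countable, Ẋ is forced to include a ground model set of size λ, which is large.

If the poset is closed, take a descending λ-sequence below p whose terms force distinct ordinals into Ẋ. The set of these ordinals has a countable large subset, and one term of the sequence forces that subset into Ẋ.

Next consider a finite support ccc iteration of limit length γ, all of whose proper initial segments preserve fullness. Choose Y ∈ [λ]^λ and conditions p_y ≤ p forcing y ∈ Ẋ, for y ∈ Y. By the Δ-system lemma, we may assume that for some α < γ above the support of p, the tails p_y↾[α,γ) have pairwise disjoint supports.

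Choose a generic G_α for the first α stages such that Y′ = {y ∈ Y : p_y↾α ∈ G_α} has size λ. Then Y′ is large, as witnessed by some (W_j). Fix j, a finite set F, and a tail condition q. The support of q meets only finitely many of the tail supports. So there is e ∈ W_j with e ⊆ Y′∖F such that q and the tails of the p_y, for y ∈ e, have pairwise disjoint supports. Their union forces e ⊆ Ẋ. By density, Ẋ is forced over V[G_α] to be large. Thus p does not force that Ẋ is a counterexample.

By induction, members of 𝒦* preserve fullness. Hence so do basic forcings and their complete subalgebras. ∎

### 5.2. The classes Γ_S

A *ladder system* on Z ⊆ E is a sequence C = (C_δ)_{δ∈Z}, where C_δ = {C_δ(0) < C_δ(1) < ⋯} is cofinal in δ. Call it *hitting* if every X ∈ [λ]^λ has infinite intersection with some C_δ.

This says that a certain test is full: for each δ, take the constant sequence W_j = {{α} : α ∈ C_δ}. By taking X to be a club, we see that the domain of a hitting system is stationary.

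Let K(C) consist of the pairs p = (u,h) such that:

- u is a finite partial function from λ to 2;
- h is a finite partial function from Z to ω;
- if δ ∈ dom h and k ≥ h(δ), then u does not take the value 1 at C_δ(k).

The order is coordinatewise extension. By density, the generic set of ordinals with value 1 has size λ and meets every C_δ in a finite set.

For p = (u,h), put a_p = dom u ∪ dom h and b_p = a_p ∪ ⋃_{δ∈dom h} C_δ.

**Lemma 5.2.** K(C) is ccc.

*Proof.* Given (p_i)_{i<ω₁}, thin out so that:

- the sets a_{p_i} have the same size and form a Δ-system with root a;
- all p_i have the same restriction to a;
- for each l, the l-th element of a_{p_i}∖a increases with i;
- a_{p_j}∖a is disjoint from the countable set b_{p_i} whenever i < j.

Let j be the ordinal ω·ω. For δ ∈ a_{p_j} ∩ Z and fixed l, the set of i < j for which the l-th element of a_{p_i}∖a lies in C_δ has order type at most ω. Finitely many such sets do not cover ω·ω. For i < j outside all of them, the coordinatewise union of p_i and p_j is a condition. ∎

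**Lemma 5.3.** Let C be a ladder system on Z, and let D be a hitting ladder system on a set U disjoint from Z. Then D remains hitting after forcing with K(C).

*Proof.* Let p force Ẋ ∈ [λ]^λ. For α ∈ U above a_p, choose p_α = (u_α,h_α) ≤ p and y_α ≥ α with p_α ⊩ y_α ∈ Ẋ.

Since α ∉ Z, the set C_ε ∩ α is finite for every ε ∈ (dom h_α)∖α. By adding values 0 to u_α, we may assume that all these finite sets are included in dom u_α.

By pressing down, there is a stationary U′ ⊆ U on which (u_α↾α, h_α↾α) is a fixed condition r ≤ p. We may also assume that b_{p_α} ∪ {y_α} ⊆ α′ whenever α < α′ are in U′.

As D is hitting, there is δ ∈ U such that J = {α ∈ U′ : y_α ∈ D_δ} is infinite. Then J is cofinal in δ, and b_{p_α} ⊆ δ for α ∈ J.

Let q = (u,h) ≤ r. Since δ ∉ Z, the set b_q ∩ δ is bounded in δ. Take any α ∈ J with b_q ∩ δ ⊆ α. The union of q and p_α is a condition, for the following reasons.

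- Their domains overlap only below α, where p_α agrees with r.
- The ladders C_ε for ε ∈ dom h miss [α,δ), which contains all the new points of dom u_α.
- For ε ∈ (dom h_α)∖α we have C_ε ∩ dom u ⊆ C_ε ∩ α ⊆ dom u_α, so u adds no new value on C_ε.

By density, r forces that Ẋ ∩ D_δ is infinite. ∎

For S ⊆ E, let 𝒦_S consist of the countable posets and the cones of the posets K(C), where C is a ladder system on a subset of S. This is a stock. Put

**Γ_S = Γ(λ, 𝒦_S).**

**Proposition 5.4.** RA(Γ_S) implies that no subset of S carries a hitting ladder system, and that every stationary U ⊆ E∖S carries one.

*Proof.* Let C be a ladder system on a subset of S, and apply RA(Γ_S) to K(C). The resulting extension contains a set witnessing that C is not hitting. By elementarity, so does H(λ⁺)^V.

Now let U ⊆ E∖S be stationary. Let P be the closed poset adding a ladder system D on U by initial segments. Then D is forced to be hitting. To see this, take a name Ẋ for a set in [λ]^λ. Below any given condition, build a continuous descending sequence (p_ξ)_{ξ<λ} of conditions of increasing lengths, with p_{ξ+1} forcing some specific ordinal above ξ into Ẋ. For some δ ∈ U, the condition p_δ has length δ and forces a cofinal subset of δ into Ẋ. Extend p_δ by choosing D_δ inside that subset.

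Apply RA(Γ_S) to P. By Lemmas 5.1 and 5.3, applied in the P-extension, D is still hitting in the resulting model. By elementarity, there is a hitting system on U in V. ∎

Suppose S △ S′ is stationary; say S′∖S is. Then RA(Γ_S) implies that S′∖S carries a hitting system, and RA(Γ_{S′}) implies that it does not. This proves Theorem A(1).

### 5.3. The classes Δ_A

Here we use widely separated growth rates, an idea familiar from work of Goldstern–Shelah [GS] and Osuga–Kamo [OK] on cardinal invariants.

Let k₀ = 2 and k_{i+1} = 2^{2^{k_i}}. Partition the positive integers into the infinite sets I_n = {2ⁿ(2m+1) : m < ω}. For X ⊆ 2^ω, put

X↾k = {z↾k : z ∈ X} and w_i(X) = |X↾k_i|.

Call X *n-thin* if there is j such that w_i(X) ≤ (k_i)^j for all i ∈ I_n. Allowing finitely many exceptional i, or changing X by a finite set, does not affect this property.

Call a function x: λ → 2^ω *n-wide* if there is no Y ∈ [λ]^λ such that x[Y] is n-thin. This says that the test consisting of the single sequence

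W_j = {e ∈ [λ]^{<ω} : w_i(x[e]) > (k_i)^j for some i ∈ I_n}

is full. Let φ_n say that there is an n-wide function. Since λ is the largest cardinal of H(λ⁺), this is a parameter-free sentence over that structure.

For x: λ → 2^ω, let L_n(x) consist of the finite u ⊆ λ such that w_i(x[u]) ≤ k_i for all i ∈ I_n. Order it by reverse inclusion.

This poset is σ-linked. Indeed, if |u| = |v| = l, k_i ≥ 2l and x[u]↾k_i = x[v]↾k_i, then u ∪ v is a condition. All singletons are conditions, so some condition forces that the union of the generic filter has size λ. The image of that union under x is n-thin. So this condition forces that x is not n-wide.

**Lemma 5.5.** If m ≠ n and z is m-wide, then z remains m-wide after forcing with L_n(x).

*Proof.* Suppose u forces that Ẋ ∈ [λ]^λ and that w_i(z[Ẋ]) ≤ (k_i)^j for all i ∈ I_m. Choose Y ∈ [λ]^λ and conditions u_y ≤ u forcing y ∈ Ẋ, for y ∈ Y, all of the same size l.

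Let i ∈ I_m be large enough that l·2^{k_i} ≤ k_{i+1}. Partition Y according to the set x[u_y]↾k_{i−1}. There are at most 2^{2^{k_{i−1}}} = k_i pieces.

In a given piece, choose one y for each value of z(y)↾k_i that occurs. At most 2^{k_i} elements are chosen. Let v be the union of the corresponding u_y. Then v is a condition:

- up to level k_{i−1}, the set x[v] has the same restrictions as each x[u_y];
- there is no requirement at level k_i, since i ∉ I_n;
- at higher levels the requirement holds because |v| ≤ k_{i+1}.

Since v forces all the chosen y into Ẋ, there are at most (k_i)^j of them. Hence w_i(z[Y]) ≤ (k_i)^{j+1} for all large i ∈ I_m. This contradicts the m-wideness of z. ∎

For A ⊆ ω, let ℒ_A consist of the countable posets and the cones of the posets L_n(x), for n ∈ A and x: λ → 2^ω. This is a stock. Put

**Δ_A = Γ(λ, ℒ_A).**

Assume RA(Δ_A). Let n ∈ A and x: λ → 2^ω. Apply the axiom to a cone of L_n(x) forcing that x is not n-wide. The witness persists to the resulting extension, so by elementarity x is not n-wide in V. Thus φ_n fails.

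Let n ∉ A. The forcing adding a sequence x of λ Cohen reals is in Δ_A, and it makes x n-wide. Indeed, the closure of an n-thin set is n-thin, hence nowhere dense. Its code appears at some stage below λ, and all later Cohen reals avoid it.

Apply RA(Δ_A) to this forcing. By Lemmas 5.1 and 5.5, x is still n-wide in the resulting model. By elementarity, φ_n holds in H(λ⁺)^V. This completes the proof of Theorem A. ∎

## 6. Proof of Theorem C

A set S ⊆ λ *reflects* if S ∩ α is stationary in α for some α < λ of uncountable cofinality. Under the hypotheses of Theorem C, we show that the two axioms disagree about reflection.

**Lemma 6.1.** RA(Γ) implies that some stationary S ⊆ E does not reflect.

*Proof.* We use the standard poset N for adding such a set (see [C]). Its nontrivial conditions are the functions p: α+1 → 2, for α < λ, such that p⁻¹(1) ⊆ E and p⁻¹(1) reflects at no ordinal ≤ α. They are ordered by end-extension.

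Let P consist of the pairs (p,c), where p ∈ N and c is a closed subset of dom p that contains max dom p and on which p vanishes. Order P by end-extension in both coordinates.

The poset P is closed. At a limit, take unions, give the new top point the value 0, and add it to c. The map (p,c) ↦ p is a projection with dense range, since any extension of p can be extended by one more 0, whose position is then added to c. By (S3) and (S4), N ∈ Γ.

The generic set S does not reflect. It is stationary. Given a name for a club, build a descending ω-sequence of conditions forcing points of the club between their successive heights, and put the value 1 at the supremum of the heights.

Apply RA(Γ) to N. In the resulting model S is still stationary, because Γ is stationary-preserving. The clubs witnessing that S does not reflect also persist. By elementarity, such a set exists in V. ∎

**Lemma 6.2.** CFA(Γ′) implies that every stationary S ⊆ E reflects.

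*Proof.* This is the usual generic embedding argument. The poset Coll(μ,λ) is in Γ′ and gives λ cofinality μ. Being countably closed, it keeps S stationary in the ordinal λ. Along a club in λ of order type μ, the set S corresponds to a stationary subset of μ. So S stays stationary under further forcing in Γ′.

Apply (E_μ) to Coll(μ,λ), obtaining j: V → M in an extension V[H]. There |λ| = μ, so j↾λ ∈ M. Thus ρ = sup j[λ] has cofinality μ in M. Since j(λ) > μ is regular in M, we have ρ < j(λ).

Let C ∈ M be club in ρ. In V[H], the limit ordinals α < λ such that C is unbounded in sup j[α] form a club in λ. Choose α ∈ S in this club. Since α has cofinality ω in V, we get j(α) = sup j[α] ∈ C ∩ j(S).

So in M the set j(S) reflects at ρ. By elementarity, S reflects in V. ∎

Since CFA(Γ) implies RA(Γ), Theorem C follows. ∎

The proof uses the stationary-preservation hypothesis. The third question of the introduction remains open for classes without it.

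## 7. Consistency

The general theorems stated in [AV1, Section 2.3] say the following about every λ-suitable class Γ.

- If δ > λ is 2-superhuge, then the category forcing Γ ∩ V_δ forces CFA(Γ).
- Given stationarily many inaccessible cardinals and a proper class of supercompact cardinals, CFA(Γ) makes the theory of L(Ord^λ), with parameters in 𝒫(λ), invariant under forcings in Γ that preserve CFA(Γ).

Theorem A supplies classes to which these theorems apply at every regular uncountable λ. Because [AV1] omits their proofs, we check directly that each resurrection axiom in Theorem A is consistent. The argument is the lottery iteration of Hamkins and Johnstone [HJ].

**Proposition 7.1.** Let 𝒦 be a stock, Γ = Γ(λ,𝒦), and let κ > λ be Mahlo. Then RA(Γ) holds in an extension of V_κ by a member of Γ.

*Proof.* Fix a well-order ◁ of V_κ. In (V_κ, ∈, ◁), build a chain (B_β)_{β<κ} using the rule of Theorem 4.4, always making ◁-least choices. At an even stage, force with the lottery sum of all counterexamples to RA(Γ) of least rank, if there are any. At an odd stage β, force with Coll(λ, λ+β).

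Choose inaccessible cardinals δ < δ′ between λ and κ such that

(V_δ, ∈, ◁) ≺ (V_{δ′}, ∈, ◁) ≺ (V_κ, ∈, ◁).

Let ε be δ or δ′. We have B_β ∈ V_ε for β < ε, and direct limits are taken at ε and at all stages of cofinality λ. By Baumgartner's chain condition theorem for such iterations (see [J, Chapter 16]), B_ε is ε-cc.

Hence B_ε = ⋃_{β<ε} B_β. In V[G_ε] we have ε = λ⁺ and H(λ⁺) = V_ε[G_ε]. The algebra B_ε and its forcing relations are definable over (V_ε, ∈, ◁) by formulas that do not depend on ε. Therefore V_δ[G_δ] ≺ V_{δ′}[G_{δ′}].

Suppose RA(Γ) fails in V_κ[G_δ], and let B be a counterexample of least rank. Let C be the cone of B_{δ′}/G_δ that selects B in the lottery at stage δ. By (I1), C ∈ Γ and C ≤_Γ B. We have just shown that C forces the required elementarity, a contradiction. ∎
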